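# Ranks of reflexive sheaves on projective space spanned in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n\ge3$ and all $c_1,c_2$, we determine the ranks of the non-locally free reflexive sheaves on $\mathbb P^n$ that are spanned in codimension 2 and have no trivial summand. We also determine the ranks of the indecomposable ones, except in explicit cases where one or two ranks remain undecided. There are no such cases for $c_1\le4$.

## 1. Results

We work over an algebraically closed field $\Bbbk$ of characteristic 0, with $n\ge3$ and $S=\Bbbk[x_0,\dots,x_n]$. A sheaf is *spanned in codimension 2* if its global sections generate it outside a closed set of codimension at least 3. Let $\mathcal S_n(d,c)$ be the class of such reflexive sheaves on $\mathbb P^n$ with $c_1=d\ge1$ and $c_2=c$. We call a sheaf *singular* if it is not locally free.

### Previous results

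Ballico, Huh and Malaspina [BHM] classify $c_1=1$ on $\mathbb P^n$. Their main theorem lists the triples $(c_1,c_2,\text{rank})$ of indecomposable singular sheaves for $n=3$ and $c_1\le2$. I know of no later extension of that list.

Globally generated vector bundles are classified for $c_1\le3$ by Sierra–Ugaglia and Anghel–Manolache [SU, AM], and for $c_1=4,5$ by Anghel–Coandă–Manolache [ACM]. For arbitrary $c_1$ there are Chern class inequalities [BR, D]. Ellia [E] found the Chern classes of spanned rank 2 bundles on $\mathbb P^2$, using work of Greco–Raciti [GR] and Coppens. The gaps in $c_2$ below are therefore not new. What is new is the determination of the ranks for all $c_1$ and $n$. Our proofs use none of these classifications.

### Numerical data

A *shape* for $(d,c)$ consists of integers $m_1\ge m_2\ge0$ and $l_1\ge l_2\ge0$, and optionally an integer $q$ with $-m_2\le q<l_2$, such that
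$$d=l_1+l_2+m_1+m_2\ [+1],\qquad d^2-2c=l_1^2+l_2^2-m_1^2-m_2^2\ [+2q+1].\tag{1}$$
Bracketed terms occur only when $q$ is present. Conditions such as $q\ge0$ or $q=-1$ are false when $q$ is absent.

If a shape exists, exactly one maximizes both $m_1$ and $l_1$ (Lemma 3). For this *extremal* shape define a function on $\mathbb Z$ and an integer by
$$h^*=\mathbf 1_{[-m_1,l_1)}+\mathbf 1_{[-m_2,l_2)}\ [+\mathbf 1_{\{q\}}],\qquad R=\sum_{k\le0}h^*(k)\binom{n-1-k}{n-1}.$$
Put $\rho=R$ if $q\ge1$, and $\rho=R-1$ otherwise. Let $\lambda$ be the number of nonzero $l_i$. Let $\mu$ be the number of nonzero $m_i$, except that $\mu=3$ if $q=-1$ and $\mu=1$ if $q\le-2$.

* **Type I** ($q$ absent or negative). Put $s=R-\kappa$. Here $\kappa=2$ if $(\mu,\lambda)=(3,0)$ or $(m_1,m_2,\lambda)=(1,0,2)$, and otherwise $\kappa=\max(\mu,\lambda+1)$.
* **Type II** ($q\ge0$). Put $s=\rho$ if $q\le l_2-2$ and $m_2\ne1$, and otherwise $s=\rho-\mu$.

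**Theorem.** *Let $n\ge3$ and $d\ge1$. If $(d,c)$ has no shape, then $\mathcal S_n(d,c)$ is empty. Otherwise:*

**(a)** *Every sheaf in $\mathcal S_n(d,c)$ without trivial summand has rank at most $R$.*

**(b)** *The class contains a singular sheaf of rank $r$ without trivial summand if and only if $2\le r\le\rho$.*

**(c)** *It contains an indecomposable singular sheaf of every rank $2\le r\le s$. It contains none of any other rank, except possibly in the following cases:*

* **(E1)** *type II and $s<r\le\rho$;*
* **(E2)** *type I with $m_2=1$ or $q=-1$, where $n\le4$, $\kappa=3$ and $r=s+1$.*

I do not decide (E1) and (E2). They concern at most two ranks for each $(n,d,c)$, and do not occur for $d\le4$.

On $\mathbb P^3$ the Theorem gives the following table. An entry $c:s$ means that indecomposable singular sheaves with $c_2=c$ exist exactly in ranks $2,\dots,s$. For the two starred entries, rank $s+1$ is undecided. No other $c_2$ occurs.

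| $c_1$ | $c_2:s$ |
|---|---|
| 1 | 1:2 |
| 2 | 2:2, 3:4, 4:8 |
| 3 | 3:2, 4:3, 5:5, 6:8, 7:10, 9:18 |
| 4 | 4:2, 5:2, 6:3, 7:5, 8:8, 9:8, 10:11, 11:13, 12:18, 13:20, 16:33 |
| 5 | 5:2, 7:2, 8:3, 9:5, 10:8, 11:5\*, 12:8, 13:11, 14:11\*, 15:18, 16:18, 17:21, 18:23, 19:26, 20:33, 21:35, 25:54 |

The second row corrects the main theorem of [BHM], which gives ranks $2,3,5$ for $(c_1,c_2)=(2,3)$. The ranks are $2,3,4$. A rank 4 example appears in the body of [BHM], and its indecomposable rank 5 extensions must be locally free.

We use Bertini's theorem in the following form. Suppose a space of maps between bundles of ranks $a,b$ generates the sheaf of all maps on a smooth variety. For a general member of that space, or of an affine translate, the locus of rank $i$ is empty or smooth of codimension $(a-i)(b-i)$.

## 2. Line bundles on plane curves

Let $C$ be a smooth plane curve of degree $d$, and put $\bar S=\Bbbk[x_0,x_1,x_2]$. Choose coordinates so that $\pi=(x_0:x_1)$ is defined on all of $C$. For a line bundle $A$ of degree $c$, write
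$$\bar M=\bigoplus_kH^0(A(k)),\qquad \mathcal E=\pi_*A=\bigoplus_k\mathcal O(-k)^{h(k)}.$$
This splitting type is a variant of the Gruson–Peskine numerical character; see also [LV]. We have $h(k)=\dim\bar M_k/(x_0,x_1)\bar M_{k-1}$, and Riemann–Roch gives
$$\sum h(k)=d,\qquad\sum(2k+1)h(k)=d^2-2c.\tag{2}$$
The module $\bar M$ has a minimal free resolution of length one over $\bar S$. If it has $\alpha_k$ generators and $\beta_k$ relations of degree $k$, then $\alpha_k-\beta_k=h(k)-h(k-1)$.

**Lemma 1.** *Suppose $V\subseteq\bar M_k$ contains $\bar S_1\bar M_{k-1}$ and generates $A(k)$. If $v=\dim V/(x_0,x_1)\bar M_{k-1}\le1$, then $V=\bar M_k$ and $h(j)\le v$ for all $j>k$.*

*Proof.* The space $V$ spans a subbundle $\mathcal E'=\mathcal E''\oplus\mathcal O(-k)^v$ of $\mathcal E$, where $\mathcal E''=\bigoplus_{j<k}\mathcal O(-j)^{h(j)}$. We have $x_2\mathcal E''\subseteq\mathcal E'(1)$. Each fibre of $\mathcal E'$ generates the fibre of $\mathcal E$ under $x_2$. So $\mathcal E'=\mathcal E$ if $v=0$.

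If $v=1$ and $\mathcal E'\ne\mathcal E$, the map $x_2:\mathcal E'/\mathcal E''\to(\mathcal E/\mathcal E')(1)$ is nowhere zero, for the same reason. It gives a subbundle $\mathcal O(-k-1)$ of $\mathcal E/\mathcal E'$. Enlarge $\mathcal E'$ by it and repeat. This filters the original $\mathcal E/\mathcal E'$ with successive quotients $\mathcal O(-k-1),\mathcal O(-k-2),\dots$. The filtration splits because the relevant $\mathrm{Ext}^1$ groups vanish. Both assertions follow by comparing splitting types. ∎

Call a function $h:\mathbb Z\to\mathbb N$ *admissible* if it satisfies (2) and each of $\{h\ge1\}$ and $\{h\ge2\}$ has the form $[-a,b)$ with $a,b\ge0$.

**Lemma 2.** *Suppose $A$ and $B=A^{-1}(d)$ are spanned.*

1. *The function $h$ is admissible.*
2. *We have $\alpha_k\le\max(0,h(k)-2)$ for $k\ge1$, and $\beta_k\le\max(0,h(k-1)-2)$ for $k\le-1$. In particular $\alpha_{-1}\le h(-1)-\min(2,h(-2))$.*
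3. *If $h(0)\le2$, no proper subspace of $\bar M_0$ containing $\bar S_1\bar M_{-1}$ generates $A$.*

*Proof.* Dualizing the minimal resolution of $\bar M$ gives that of the module of $B=\mathcal Ext^1(A,\mathcal O_{\mathbb P^2})$. So this module has function $k\mapsto h(-1-k)$ and has $\beta_{-k}$ generators of degree $k$.

Apply Lemma 1 to both $A$ and $B$. Taking $V=\bar M_k$ for $k\ge0$ gives part 1. Taking $V=\bar S_1\bar M_{k-1}$ for $k\ge1$ gives part 2. Part 3 is the case $k=0$ of the lemma. ∎

## 3. The extremal shape

The next lemma is an analogue of Max Noether's bound for plane curves. Put $H(j)=\sum_{k\le j}(j-k+1)h(k)$, which equals $h^0(A(j))$ in §2. Define $H^*$ in the same way from $h^*$, and put $\Delta=H^*-H$.

**Lemma 3.** *An admissible function exists if and only if a shape exists. In that case a unique shape maximizes both $m_1$ and $l_1$, and every admissible $h$ has the following properties.*

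1. *It is supported in $[-m_1,l_1)$.*
2. *We have $\Delta\ge0$.*
3. *Let $j\in\{-1,0\}$. If $\Delta(j)=0$ and $h^*(k)\le2$ for $k>j$, then $\Delta(k)=0$ and $h(k)\le2$ for $k>j$.*

*Proof.* View $h$ as a multiset. It consists of the intervals $\{h\ge1\}$ and $\{h\ge2\}$, together with some extra elements lying in the second interval. Shapes correspond to the admissible functions with at most one extra element.

If there are two extra elements $x\le y$, replace them by $x-1$ and $y+1$. This preserves admissibility, does not shrink the support, and increases the sum of squares. Supports lie in $[-d,d)$, so the process ends at a shape. It remains, for part 1, to find the extremal shape.

Given $m,l\ge0$ with $e=d-m-l\ge0$, put $u=c-md$ and $u'=d^2-c-ld$. Then $u+u'=ed$. For a shape with $(m_1,l_1)=(m,l)$, equations (1) give $u=e(l+m_2)+t$. Here $t=0$ if $q$ is absent, and $t=l_2-q\in[1,e)$ otherwise. For $e>0$ it follows that
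$$m_2=\lfloor u/e\rfloor-l,\qquad l_2=\lfloor u'/e\rfloor-m.$$
So $(m,l)$ determines the shape, and it comes from a shape exactly when
$$u\ge el,\qquad u'\ge em,\qquad\text{and, if }e>0,\quad u,u'>e(e-1).\tag{3}$$

Suppose $(m,l)$ and $(\bar m,\bar l)$ satisfy (3), with $m>\bar m$ and $l<\bar l$. We show that $(m,\bar l)$ does too. From $md\le c\le d^2-\bar ld$ we get $0\le f:=d-m-\bar l<e$. Hence $u>e(e-1)\ge f(f-1)$. If $f\le l$, then $el-f\bar l=(e-f)(l-f)\ge0$. If $f>l$, then $\bar l<e$, so $f\bar l\le e(e-1)$. In both cases $u\ge f\bar l$. The conditions on $u'$ follow symmetrically. This proves the existence and uniqueness of the extremal shape, and part 1.

Put $D(k)=\Delta(k)-\Delta(k-1)=\sum_{i\le k}(h^*-h)(i)$. By (2), $\Delta(k)=0$ for $|k|\gg0$. Write $\{h\ge2\}=[-a,b)$. By part 1, $h\le h^*$ outside this interval. Thus $D(k)\ge0$ for $k<-a$, and $D(k)\le0$ for $k\ge b-1$.

If $D(i)<0<D(k)$ with $i<k$, then $h\ge2$ on $(i,k]$. This gives
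$$2\le D(k)-D(i)\le\sum_{i<x\le k}(h^*(x)-2)\le1,$$
which is absurd. So $\Delta$ is first nondecreasing and then nonincreasing, which proves part 2.

In part 3 we have $D(j)\le0$. If $D(k)>0$ for some $k>j$, then $h\ge2\ge h^*$ on $(j,k]$, so $D(k)\le D(j)$, a contradiction. By part 2, $\Delta(k)=D(k)=0$ for $k>j$. Hence $h^*(k)-h(k)=-D(k-1)\ge0$. ∎

## 4. The rank bounds

Let $F\in\mathcal S_n(d,c)$ have rank $r$. We reverse the Lazarsfeld–Mukai construction. Dualizing $r$ general sections gives
$$0\to F^\vee\to W\otimes\mathcal O\to\mathcal M'\to0,\qquad\dim W=r.\tag{4}$$
By Bertini, outside codimension 3 in $\mathbb P^n$ the determinant hypersurface $X$ is smooth and $\mathcal M'$ is a line bundle on it. So $X$ is normal, of degree $d$. Since $F^\vee$ is reflexive, $\mathcal M'$ is torsion-free on $X$. Let $\mathcal M\supseteq\mathcal M'$ be its reflexive hull on $X$, and put $M=H^0_*(\mathcal M)$.

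Choose general coordinates, and let $\mathcal M_i$ be the restriction of $\mathcal M$ to $\mathbb P^i=\{x_{i+1}=\dots=x_n=0\}$. Restriction to a general hyperplane preserves Serre's condition $S_2$ [HL, §1.1]. So $\mathcal M_i$ has depth at least 2 at closed points for $i\ge3$.

The sheaf $A=\mathcal M_2$ is a line bundle of degree $c$ on a smooth plane curve, and $W$ generates it. The bundle $A^{-1}(d)$ is a quotient of $F|_{\mathbb P^2}$, so it is spanned too. By Lemmas 2 and 3, **a shape exists**.

Now assume $F$ has no trivial summand. A nonzero map $F\to\mathcal O$ would be nonzero on some section and would split. So $H^0(F^\vee)=0$ and $W\subseteq M_0$. Put
$$\tau=\dim M_0/W,\qquad Q=\operatorname{coker}(H^0_*(\mathcal M_3)\to\bar M),\qquad\delta_j=\Delta(j)+\dim Q_j\ge0.$$
Then $h^0(\mathcal M_3(k))=\sum_{j\le k}(H^*(j)-\delta_j)$, and $h^0(\mathcal M_i(k))\le\sum_{j\le k}h^0(\mathcal M_{i-1}(j))$. Summing repeatedly gives
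$$R-r\ \ge\ \tau+\sum_{j\le0}\binom{n-3-j}{n-3}\delta_j.\tag{5}$$
This proves **(a)**.

**Lemma 4.** *Assume that $q$ is absent or $q\le0$. Assume also that either $n=3$ and $\delta_0=0$, or $\delta_j=0$ for all $j\le0$. Then:*

* *$M$ and $\bar M$ are generated in degrees $\le0$, and $Q_k=0$ for $k\ge0$;*
* *$\bar M_0=M_0/(x_3,\dots,x_n)M_{-1}$;*
* *if $W$ generates $\mathcal M$, for instance if $\tau=0$, then $F$ is locally free.*

*If $\delta_j=0$ for all $j\le0$, then $M$ also has the same graded Betti numbers as $\bar M$.*

*Proof.* By Lemmas 3(3) and 2(2), $\bar M$ is generated in degrees $\le0$. Since $Q_0=0$, we get $Q_{\ge0}=0$, and $H^0_*(\mathcal M_3)$ is generated in degrees $\le0$.

If all the $\delta_j$ vanish, then $Q=0$. So $x_3$ is injective on $H^1_*(\mathcal M_3)$, which is therefore zero. Inductively, $x_i$ is surjective on $H^1_*(\mathcal M_i)$ for $i\ge4$. This module vanishes in low degrees by the depth condition, so it is zero. Thus $x_n,\dots,x_3$ is an $M$-regular sequence with quotient $\bar M$.

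Under either hypothesis, $\mathcal M$ is spanned and locally Cohen–Macaulay of codimension one. The kernel of a surjection $W\otimes\mathcal O\to\mathcal M$ is then locally free. ∎

By (5) and Lemma 4, $r=R$ forces $F$ to be locally free unless $q\ge1$. Reflexive sheaves of rank one are line bundles. This proves **necessity in (b)**.

## 5. Constructions

We use the Auslander transpose. Decompositions of modules are always graded.

**Lemma 5.** *Let $\varphi:L^1\to L^0$ be a map of graded free modules whose cokernel $T$ has support of codimension at least 3 in $\mathbb P^n$. Put $F_\varphi=\operatorname{coker}\tilde\varphi^\vee$. This sheaf is reflexive, has dual $\ker\tilde\varphi$, and is singular exactly on $\operatorname{Supp}\tilde T$. A redundant relation gives a line bundle summand. If $\varphi$ is a minimal presentation, then $F_\varphi$ is indecomposable if and only if $T$ is.*

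*Proof.* The sheaf has homological dimension at most one and is locally free in codimension 2, so it is reflexive. We have $\mathcal Ext^1(F_\varphi,\mathcal O)=\tilde T$. A redundant column can be made zero by a change of basis. If $\varphi$ is minimal, then $\varphi^\vee$ is the minimal resolution of $H^0_*(F_\varphi)$. So decomposing either $F_\varphi$ or $T$ amounts to writing $\varphi$ in block diagonal form. ∎

In §§5.2–5.4 the degrees of the generators and relations give $c_1=d$ and $c_2=c$, by (1). If all relations have degree $\ge0$, then $F_\varphi$ is spanned.

### 5.1. Set-up

Put $o=(1:0:\dots:0)$, $\ell=\{x_2=\dots=x_n=0\}$ and $Z=\{x_1=x_2=x_3=0\}$. Make $\Lambda_j=\Bbbk[\epsilon]/(\epsilon^j)$ an ungraded $S$-algebra by $x_0\mapsto1$, $x_1\mapsto\epsilon$ and $x_i\mapsto0$ for $i\ge2$. We define a module $P$ and a map $\psi:P\to\Lambda_j$.

* Unless $q\le-2$, let $a_1\ge\dots\ge a_\mu$ be the nonzero $m_i$, followed by $1$ if $q=-1$. Let $P$ be free on generators $e_i$ of degree $-a_i$, and put $\psi(e_i)=\epsilon^{\mu-i}$.
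* If $q\le-2$, let $P$ have generators $e_1,e_2,e_3$ of degrees $-m_1,-m_2,q$, with the single relation $x_1^{m_1+q+1}e_1+x_2^{m_2+q+1}e_2+x_3e_3$. Put $\psi(e_1)=\psi(e_2)=0$ and $\psi(e_3)=1$.

In the second case $\tilde P$ is a rank 2 bundle off $Z$. The module $P$ is then indecomposable, because the coefficients of its relation generate an ideal that needs three generators.

The degree zero part $P_0$ has dimension $R+\operatorname{rk}P-\lambda$ in type I, and $\rho+\mu-2$ in type II.

**Lemma 6.** *Suppose $P$ is free and $j\ge\mu\ge1$. The quotient $T'$ of $P$ by at least $\mu-1$ general elements of $P_0\cap\ker\psi$ is indecomposable.*

*Proof.* The elements $g_i=x_0^{a_i}e_i-x_0^{a_{i+1}-1}x_1e_{i+1}$, for $i<\mu$, lie in $P_0\cap\ker\psi$. By semicontinuity, the stalk of $\tilde T'$ at $o$ is cyclic. In a nontrivial decomposition, one summand would have zero stalk at $o$ and so would be killed by $\psi$. But every homogeneous minimal generator is, up to a scalar, of the form $e_i+\sum_{k<i}s_ke_k$, and $\psi$ does not kill it. ∎

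### 5.2. Type I

We may assume $m_1\ge1$, since otherwise $\rho\le1$. Take $j=\max(\mu,\lambda+1)$ and $2\le r\le R-\dim\psi(P_0)$. Let $T$ be the quotient of $P$ by

* $r+\operatorname{rk}P-\lambda$ general elements of $P_0\cap\ker\psi$, and
* general elements $f_i\in P_{l_i}$ with $\psi(f_i)=\epsilon^i$, for $1\le i\le\lambda$.

The relations of degree zero are independent, by the bound on $r$. Applying $\psi$ shows that $f_2$ is not generated by them, and that $f_1$ is not generated by them and $f_2$. Since $l_2\le l_1$, the presentation is minimal.

All relations map into $(\epsilon)$, so $o\in\operatorname{Supp}\tilde T$. Each relation may be varied by elements of $I_\ell P$. By Bertini, the support has codimension at least 3 off $\ell\cup Z$.

The support does not contain $\ell$. This is an open condition, so one choice of relations suffices. Suppressing powers of $x_0$, use the following.

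* For $P$ free, use the $g_i$, together with $f_1=x_1e_\mu$ if $\lambda>0$, or $x_1e_1$ if $\lambda=0$.
* For $q\le-2$, use $e_2$ and $x_1e_3$, the latter as $f_1$ if $\lambda>0$.

A decomposition of $T$ decomposes its minimal presentation. It therefore decomposes the module defined by the relations of degree $\le0$, and also the one defined by the relations of degree $<0$. By §5.1, $T$ is indecomposable.

Lemma 5 gives an indecomposable singular sheaf of rank $r$. If $q\le-2$ it is still spanned off $Z$, because the coefficients of the only relation of negative degree have no common zero there.

We have $\dim\psi(P_0)\le j$, and $\dim\psi(P_0)\le2$ when $(m_1,m_2)=(1,0)$. So we obtain all ranks $2\le r\le s$, except $r=R-2$ when $(\mu,\lambda)=(3,0)$.

For that case, let $o_i$ be the coordinate vectors. Define functionals on $P_0$ by
$$u_0\Big(\sum s_ie_i\Big)=s_1(o_0),\qquad u_1\Big(\sum s_ie_i\Big)=\sum_{i=1}^3s_i(o_i).$$
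Let $T$ be the quotient of $P$ by the relations $\ker u_0\cap\ker u_1$. These are spanned by the differences of the three elements $x_i^{a_i}e_i$, and by all monomials other than those three and $x_0^{a_1}e_1$. So the support of $\tilde T$ is finite and contains $o$.

A decomposition of $T$ would split $P$ and $\langle u_0,u_1\rangle$ compatibly. Some $u_1+bu_0$ would then vanish on the degree zero part of one summand of $P$. That summand contains a generator $g=e_i+\sum_{k<i}s_ke_k$, and $(u_1+bu_0)(x_i^{a_i}g)=1$. So $T$ is indecomposable, and it gives rank $R-2$.

### 5.3. Type II, ranks $2\le r\le\rho-\mu$

Take $j=\mu$, and add to $P$ a free generator $e_0$ of degree $q$. Impose $r+\mu-2$ general relations from $P_0\cap\ker\psi$, and the three relations
$$x_1e_0+p_1,\qquad x_2^{l_2-q}e_0+p_2,\qquad x_3^{l_1-q}e_0+p_3,$$
with $p_i\in P$ general of the appropriate degrees. This is a minimal presentation of a module $T$ whose support contains $Z$.

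Off $Z$ we can eliminate $e_0$. Then $\tilde T$ is the cokernel of a map from a bundle of rank $r+\mu$ to $\tilde P$. Bertini applies off $\ell\cup Z$. For $\mu>0$, the relations $g_i$ and $x_0^{a_1-1}x_1e_1$ deal with the generic point of $\ell$. So the support has codimension 3.

If $\mu=0$, then $T$ is cyclic and hence indecomposable. Otherwise suppose $T$ decomposes. By Lemma 6, one summand is the image of $P$. The other is generated by some $e_0+p$ with $p\in P$, and is killed by $x_1$. Comparing coefficients of $e_0$ shows that $x_1p-p_1$ is generated by the relations of degree zero. This is impossible, because $\psi(p_1)$ is a unit. Lemma 5 now gives the required sheaf.

### 5.4. Sufficiency in (b)

Repeat the first construction of §5.2 with $j=1$, and that of §5.3 with $j=0$. The relations of degree zero are independent for all $2\le r\le\rho$, so $H^0(F_\varphi^\vee)=0$. Bertini now applies everywhere off $Z$, and the support still contains $o$. This proves **(b)**.

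### 5.5. Type II, the top ranks

It remains to construct the ranks $\rho-\mu<r\le\rho$ when $t=l_2-q\ge2$, $m_1\ge1$ and $m_2\ne1$.

**We have $l_1\ge2l_2$.** Suppose not. Then $l_1-q\le2l_2-1\le\binom{l_2+1}2$. In the multiset $h^*$, replace $q$ by $l_1$. Restore the sum by modifying the submultiset $[0,l_2)$: lower a largest element of it by one, $l_1-q$ times. No element goes below $-1$, so the result is admissible. Its support contains $l_1$, contradicting Lemma 3(1).

**A rank 2 sheaf.** We apply the Hartshorne–Serre construction [H] to a scheme containing a standard double structure on a linear space. Put $a=l_2+1$ and
$$\theta=x_0x_2^a-x_1x_3^a,\qquad I_1=(x_0,x_1)^2+(\theta),\qquad I_2=(x_2,x_3^{t-2}),$$
so that $I_2=S$ if $t=2$. The ideal $I_1$ is primary of degree 2, since $(x_0,x_1)/I_1$ is torsion-free of rank one over $S/(x_0,x_1)$. Hence
$$I=I_1\cap I_2=(\theta)+J,\qquad J=(x_0,x_1)^2I_2,$$
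is unmixed of codimension 2 and degree $t$. It is generically a complete intersection.

Linking $I_1$ by $(x_0^2,x_1^2)$ shows that $x_0x_2^a+x_1x_3^a$ gives a generic generator of $\mathrm{Ext}^2(S/I_1,S)$, of degree $a-3$. The module $\mathrm{Ext}^2(S/I_2,S)$ is generated in degree $1-t$. Since $l_1-a\ge a-2$, there is a class $\xi\in\mathrm{Ext}^1(I,S)_{l_1-a}$ that generates at the generic points and is divisible by a linear form $y$. It defines
$$0\to S(l_1)\to\Gamma\to I(a)\to0.$$

The sheaf $G=\tilde\Gamma$ is locally free in codimension 2. It has depth at least 2 elsewhere, because $I$ is unmixed, so it is reflexive. The sheaf $\mathcal Ext^1(G,\mathcal O)$ is nonzero on $V(I,y)$. Thus $G$ is singular, and it is indecomposable because it has rank 2. Its Chern classes are $l_1+a$ and $l_1a+t$.

Let $\Gamma^-\subset\Gamma=H^0_*(G)$ be the preimage of $J(a)$. It is generated in negative degrees. The quotient $\Gamma/\Gamma^-\cong(S/(x_0,x_1))(-1)$ is generated by a lift $\hat\theta$ of $\theta$.

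**The extension.** Put $\mathcal K=\bigoplus_{i\le\mu}\mathcal O(-m_i)$. Let $\sigma:\mathcal K\to G$ have components $x_2^{m_1-1}\hat\theta$ and, if $\mu=2$, $x_3^{m_2-1}\hat\theta$. Let $\iota:\mathcal K\to\mathcal O^N$ be the direct sum of the maps given by all monomials of degree $m_i$. If $\mu=2$ we may also omit the monomial $x_0^{m_1-1}x_1$ from the first map. In either case $\iota$ is a subbundle inclusion. Set
$$F=\operatorname{coker}\big((\sigma,\iota):\mathcal K\to G\oplus\mathcal O^N\big).$$

This is an extension of the bundle $\operatorname{coker}\iota$ by $G$, so it is reflexive and singular. It has Chern classes $d,c$ and rank $\rho$, or $\rho-1$ if the monomial is omitted. It is spanned off $\{x_0=x_1=x_2=0\}$.

We have $\mathrm{Hom}(G,\operatorname{coker}\iota)=0$, because $G(-1)$ is generically spanned and $H^0((\operatorname{coker}\iota)(-1))=0$. So an idempotent $p$ of $F$ preserves $G$. Replacing $p$ by $1-p$ if necessary, assume it kills $G$.

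It lifts uniquely to an idempotent of $G\oplus\mathcal O^N$ that kills $G$, given by some $(\gamma,\gamma'):\mathcal O^N\to G\oplus\mathcal O^N$. The induced idempotent $\eta$ of $\mathcal K$ satisfies $\sigma\eta=\gamma\iota$ and $\iota\eta=\gamma'\iota$.

The components of $\gamma\iota$ lie in $\Gamma^-$. Reducing modulo $\Gamma^-$ shows that no entry of $\eta$ is a nonzero constant. For $\mu=2$ this uses $m_1,m_2\ge2$. Hence $\eta=0$. The components of $\iota$ are linearly independent, so $\gamma'=0$. The lifted idempotent has square zero, so $p=0$.

Thus $F$ is indecomposable. This completes **existence in (c)**.

## 6. Non-existence in (c)

In type II, part (b) suffices. Suppose we are in type I and outside (E2), and that $F$ is indecomposable and singular with $R-r<\kappa$. By (b), $m_1\ge1$ and $R-r\in\{1,2\}$. If $R-r=2$, then $\kappa=3$. We use the notation of §4.

**Step 1: $\delta_{-1}=0$.** Suppose not. We show that $n=3$ and $\tau=\delta_0=0$, which makes $F$ locally free by Lemma 4. If $R-r=1$, this follows at once from (5).

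If $R-r=2$, then (5) gives $n\le4$. Since we are outside (E2), $m_2\ne1$ and the case $q=-1$ is excluded. Since $\kappa=3$, we have $m_1\ge2$. Therefore $h^*(-1)=\min(2,h^*(-2))$.

If $\delta_j=0$ for all $j\le-2$, then $h=h^*$ in those degrees. Lemma 2(2) then gives
$$0\le\alpha_{-1}\le h(-1)-h^*(-1)=-\Delta(-1).$$
So $\Delta(-1)=0$ and $Q_{-1}=\bar S_1Q_{-2}=0$, contrary to assumption. Hence some $\delta_j$ with $j\le-2$ is also nonzero, and (5) gives the claim.

**Step 2: the module $T=M/SW$.** By Lemma 3(3), $\Delta(0)=0$ and $h(0)\le2$. Applying Lemma 2(3) to the image of $H^0(\mathcal M_3)$ gives $Q_0=0$. If $n\ge4$, the weights in (5) are at least 3 for $j\le-2$, so all $\delta_j$ with $j\le0$ vanish. Thus Lemma 4 applies for every $n$.

Since $F$ is singular, $W$ does not generate $\mathcal M$. So $T_k\ne0$ for all $k\ge0$, and in particular $\tau\ge1$. Lemma 2(3) also gives $W+S_1M_{-1}=M_0$. Hence $T$ is generated in negative degrees.

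**Step 3: $\delta_j=0$ for all $j\le0$.** Suppose not. Then $n=3$, $\tau=1$, $R-r=2$ and $\Delta(-2)\le1$. As $\kappa=3$ and $q=-1$ is excluded, $\lambda=2$. Therefore
$$\sum_{k\ge1}\beta_k=h(0)=2-\Delta(-2)\ge1,$$
and $\bar M$ has a minimal relation of some degree $l\ge1$.

The general form $x_3$ satisfies $x_3T_{-1}=T_0$, so $W$ surjects onto $\bar M_0$. Add $W$ to the relations of $\bar M$. The kernel sheaf of the resulting presentation is $F^\vee|_{\mathbb P^2}$. The relations of degree $\le0$ now generate everything in degrees $\ge0$, so the relation of degree $l$ is redundant. Hence $\mathcal O(l)$ is a summand of $F|_{\mathbb P^2}$.

We lift this splitting to $\mathbb P^3$. For $k\ge0$ we have $(SW)_k\subseteq H^0(\mathcal M'(k))\subsetneq M_k$ and $\dim T_k=1$. So the first inclusion is an equality, and (4) gives $H^1(F^\vee(l-1))=0$.

Next, $Q_k=0$ for $k\ge-1$, so $H^1(\mathcal M(k))=0$ for $k\ge-2$. The quotient $\mathcal M/\mathcal M'$ has finite length. Dualizing (4) and using Serre duality gives
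$$H^1(F(-l-1))\cong H^1(\mathcal Ext^1(\mathcal M,\mathcal O)(-l-1))\cong H^1(\mathcal M(l-3))^\vee=0.$$
Thus the inclusion of $\mathcal O(l)$ and the projection onto it both lift to $\mathbb P^3$. Their composite is the identity, so $F$ decomposes, a contradiction.

**Step 4: a linear form.** Now $h=h^*$ and $\tau=R-r$, and $M$ has the Betti numbers of $\bar M$. Add $W$ to the relations of $M$ and cancel unit entries. This gives a presentation $\varphi$ of $T$ with $F=F_\varphi$. By Lemma 5, it is minimal and $T$ is indecomposable. It has $h(0)=\lambda$ relations of positive degree.

If $q\le-2$, Lemma 2(2) shows that $T$ has no generator of degree $-1$. In all other cases it shows that $T$ has no relation of negative degree, and so has $h(-1)=\mu$ generators. In those cases:

> (†) If a minimal generator $g$ of degree $-a$ satisfies $S_ag=0$, then $Sg$ is a direct summand of $T$.

Indeed, $Sg$ lives in negative degrees, where $T$ has no relations.

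We claim that $yT_{-1}=T_0$ for some linear form $y$. Otherwise $\tau=2$ and every map $y:T_{-1}\to T_0$ has rank at most one. A linear space of such maps has a common image or a common kernel. Here the images span $T_0$, so there is a common kernel $K$, of codimension one.

For $w\in T_{-2}$ and general $y,y'$, the element $y(y'w)=y'(yw)$ lies in two distinct lines of $T_0$. So $S_1T_{-2}\subseteq K$. Thus $T$ has a generator of degree $-1$, and all other generators can be chosen to have no nonzero multiple in degree zero. By (†), $T$ is cyclic. Then $(m_1,m_2)=(1,0)$ and $\kappa\le2=\tau$, a contradiction. This proves the claim.

**Step 5: conclusion.** Let $T'$ be defined by the generators of $T$ and its relations of degree $\le0$. Then $yT'_{k-1}=T'_k$ for $k\ge0$. So every quotient of $T'$ has nonincreasing Hilbert function in degrees $\ge0$. Adding the $\lambda$ remaining minimal relations in order of degree gives, for large $k$,
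$$1\le\dim T_k\le\dim T'_1-\lambda\le\tau-\lambda.$$

Thus $\lambda+1\le\tau<\kappa$. By the definition of $\kappa$, this forces $\mu>\tau$ and $(\tau,\lambda)\in\{(1,0),(2,1)\}$. In particular $\mu\ge2$, so (†) applies. All the inequalities in the display are equalities, so $y:T'_0\to T'_1$ is injective.

Let $g_1,\dots,g_\mu$ be minimal generators of $T$, of degrees $-a_i$. Since $\mu>\tau$, the elements $y^{a_i}g_i\in T_0$ are linearly dependent. Factoring out the least power of $y$ that occurs gives a minimal generator $g$, of some degree $-a$, with $y^ag=0$.

Suppose $y^{a-i}S_ig=0$ with $i<a$. Then $y$ kills $y^{a-i-1}S_{i+1}g\subseteq T'_0$, so this space is zero. By induction $S_ag=0$. By (†), $T$ decomposes. This contradiction proves **(c)**. ∎
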